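\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\defn}[1]{{\bf #1}}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\dra}{\dashrightarrow}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\mult}{mult}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title[Termination of anti-effective log flips]{Termination of anti-effective 4-dimensional log flips by a direct count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Alexeev, Hacon and Kawamata that a 4-dimensional klt pair $(X,D)$ admits no infinite sequence of flips if $-(K_X+D)$ is numerically equivalent to an effective $\bR$-divisor. Their difficulty function is replaced by one estimate, which compares every model in the sequence with a fixed log resolution. Their analysis of surface singularities is replaced by one blowup in an orbifold chart.
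\end{abstract}
\maketitle

Consider a klt pair $(X,D)$ with real boundary, a morphism $X\to Z$, and a sequence of flips over $Z$:
\begin{equation}\label{eq:seq}
(X,D)=(X^0,D^0)\dra (X^1,D^1)\dra (X^2,D^2)\dra\cdots
\end{equation}
Alexeev, Hacon and Kawamata \cite[Thm.~3.2]{AHK} proved that the sequence is finite if $\dim X=4$ and $-(K_X+D)$ is numerically equivalent over $Z$ to an effective $\bR$-divisor. This note gives a simpler proof of their theorem (Theorem~\ref{thm:main}).

The essential point, valid in every dimension, is that only finitely many flipped loci have a codimension-2 component inside the boundary. In \cite{AHK} this is proved by attaching to each klt pair a real number, its \emph{difficulty}. We simplify that argument in three ways.
\begin{enumerate}
\item We compare each $X^n$ directly with one log resolution of $X$. There is no difficulty to construct, so there is no invariance under crepant pullback or monotonicity under flips to prove. Consecutive terminalizations are never compared.
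\item Our weights are integers. The boundary coefficients on the terminalizations may change forever, but their weights become constant. This removes the analysis of varying coefficients in \cite[2.1(4), 2.11]{AHK}.
\item Components in the singular locus of $X^n$ need no separate treatment. In \cite[2.14]{AHK} they require the ascending chain condition for minimal discrepancies of surfaces, or a study of resolution graphs. We use only the fact that klt singularities are quotient singularities in codimension~2.
\end{enumerate}

Counting valuations of small discrepancy is Shokurov's idea \cite{Sho85}, carried to dimension 4 in \cite{KMM,Fuj}. From \cite{AHK} we keep the echoes, the superadditivity of the weights, and the use of divisor classes on the normalized boundary of a terminalization. That paper credits the use of weights to \cite{Sho04} and the use of boundary homology to \cite{Kaw03}. The deductions in Sections~\ref{sec:termination} and~\ref{sec:applications} also follow \cite{AHK} and \cite{KMM}.

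Among later works, Moraga \cite{Mor} extends the difficulty of \cite{AHK} to generalized pairs. Han, Liu and Zhuang \cite{HLZ} in dimension 4, and Hashizume \cite{Has} for projective pairs of any dimension, prove termination for big boundaries, starting from a uniform bound on Cartier indices. Recent preprints of OpenAI \cite{OAI1,OAI2} prove termination for projective and K\"ahler log canonical 4-folds with rational boundary, with no effectivity assumption. Integer weights already occur there, within a difficulty of the type of \cite{AHK}. The proof in \cite{OAI2} also lifts each flip to a minimal model program between terminalizations, bounds intersection matrices over surface centers, and needs a Hodge-theoretic bound on branches of the boundary. We use none of these results.

Section~\ref{sec:preliminaries} lists the standard facts that we quote and proves two elementary lemmas. Section~\ref{sec:counting} contains the count. The main theorem follows in Section~\ref{sec:termination}, and the theorem of \cite{AHK} on directed flips in Section~\ref{sec:applications}.

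\section{Preliminaries}\label{sec:preliminaries}

Varieties are complex and quasi-projective, and the terminology is that of \cite{KM}. A \defn{valuation} is a divisorial valuation of $\bC(X)$ with a center on $X$. It is \defn{exceptional} over a model if its center there has codimension at least 2. Its discrepancy is denoted by $a(v,X,D)$. If a variety is smooth at the generic point of a subvariety $C$, then $\ord_C$ is the valuation obtained by blowing up $C$.

A \defn{flip} of $(X,D)$ over $Z$ consists of small projective birational morphisms
\[
X\xrightarrow{\ \psi\ }W\xleftarrow{\ \psi^+\ }X^+
\]
of normal varieties over $Z$, not isomorphisms, such that $-(K_X+D)$ is $\psi$-ample and $K_{X^+}+D^+$ is $\psi^+$-ample. Here $D^+$ is the birational transform of $D$. The exceptional sets of $\psi$ and $\psi^+$ are the \defn{flipping} and \defn{flipped loci}. Each is the union of the contracted curves. They have the same image in $W$, namely the locus where $K_W+\psi_*D$ is not $\bR$-Cartier.

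We assume neither $\bQ$-factoriality nor relative Picard rank one. Over an open subset of $Z$, a flip therefore restricts to a flip or to an isomorphism. Taking a finite affine cover, one sees that our termination statements also apply to varieties projective over an arbitrary variety $Z$.

We quote five standard facts about a klt pair $(X,D)$. Those stated in the references for rational boundaries hold equally for real ones.
\begin{enumerate}
\item[(A)] \emph{Monotonicity} \cite[3.38]{KM}. For a flip, $a(v,X,D)\le a(v,X^+,D^+)$. The inequality is strict if $v$ is centered in the flipping or the flipped locus.

\item[(B)] \emph{Resolution} \cite[2.36]{KM}. There is a log resolution $f\colon Y\to X$ such that, writing $K_Y+B=f^*(K_X+D)$, the components of $B$ with positive coefficient are smooth and pairwise disjoint.

\item[(C)] \emph{Terminalization} \cite[1.4.3]{BCHM}. There is a projective birational morphism $g\colon Y'\to X$ from a normal variety, with $K_{Y'}+B'=g^*(K_X+D)$, such that $B'\ge0$ and all valuations exceptional over $Y'$ have positive discrepancy. Such a $Y'$ is smooth in codimension~2 \cite[5.18]{KM}.

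\item[(D)] \emph{Orbifold charts} (\cite[9.3]{GKKP}, made algebraic by \cite[2.6]{Art}). Outside a closed subset of codimension at least 3, every point of $X$ has an \'etale neighborhood $X'\to X$ admitting a finite surjective morphism $U\to X'$, \'etale in codimension~1, with $U$ smooth.

\item[(E)] \emph{Descent.} Let $\psi\colon X\to W$ be a projective birational morphism to a normal variety, with $-(K_X+D)$ $\psi$-ample. An $\bR$-Cartier divisor that is zero on the contracted curves is the pullback of an $\bR$-Cartier divisor on $W$. (Write it as a real combination of Cartier divisors with the same property, and apply the basepoint-free theorem \cite[3.24]{KM}.)
\end{enumerate}

\begin{definition}[{\cite[1.4]{AHK}}]
Let $S$ be a prime divisor on a variety $V$. Let $C\subset S$ be a subvariety of codimension 2 in $V$, at whose generic point $V$ is smooth. The first \defn{echo} is $e_1(S,C)=\ord_C$. If $S$ is also smooth at that point, we define the $k$-th echo $e_k(S,C)$ for all $k$. Working near the generic point of $C$, blow up $C$, and then repeatedly blow up the intersection of the newest exceptional divisor with the strict transform of $S$. The $k$-th exceptional divisor is $e_k(S,C)$. Its discrepancy with respect to $(V,bS)$ is $k(1-b)$.
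\end{definition}

\begin{lemma}\label{lem:echo}
Let $Y$ be smooth, and let $B$ be an $\bR$-divisor with coefficients $<1$ whose positive components are smooth and disjoint. Suppose that $v$ is exceptional over $Y$ and $a(v,Y,B)<1$. Then $v$ is an echo $e_k(S,C)$ of a component $S$ with coefficient $b>0$, and $a(v,Y,B)\ge k(1-b)$.
\end{lemma}

\begin{proof}
Let $C$ be the center of $v$, of codimension $c\ge2$, and work near its generic point. Since $a(v,Y,0)\ge1$, the center lies on a positive component $S$, necessarily unique. Complete $S$ to a simple normal crossing divisor $S+H_2+\dots+H_c$ whose components all contain $C$. This divisor is log canonical, so
\[
1>a(v,Y,B)\ge a(v,Y,S)\ge-1+\sum_{j=2}^c v(H_j)\ge c-2 .
\]
Thus $c=2$. Blow up $C$. The exceptional divisor $F$ has coefficient at most $b-1<0$ in the crepant pullback of $B$, so the hypotheses persist. Hence the new center of $v$ is either $F$ or the intersection of $F$ with the strict transform of $S$. After finitely many such blowups the center is a divisor \cite[2.45]{KM}. So $v=e_k(S,C)$ for some $k$, and $a(v,Y,B)\ge a(v,Y,bS)=k(1-b)$.
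\end{proof}

In particular, the valuations of negative discrepancy of a klt pair are exactly the positive components of $B$ in (B), and they are finite in number.

For a smooth variety $S$, put $h^2(S)=\dim H^2(S,\bQ)$.

\begin{lemma}\label{lem:betti}
Let $S\dra S'$ be a birational map from a smooth variety to a normal variety, whose graph is proper over both. Suppose that it identifies dense open subsets $U\subset S$ and $U'\subset S'$. Let $p$ and $p'$ be the numbers of prime divisors contained in $S\setminus U$ and $S'\setminus U'$. Then $p-p'\le h^2(S)$.
\end{lemma}

\begin{proof}
Let $T$ be a resolution of the graph which is an isomorphism over $U$, and let $t$ be the number of prime divisors in $T\setminus U$. The $t-p'$ exceptional divisors of $T\to S'$ are linearly independent in $H^2(T,\bQ)$, by the negativity lemma \cite[3.39]{KM}.

The morphism $T\to S$ is an isomorphism over an open set $S_0$ whose complement has codimension at least 2. The kernel of the restriction $H^2(T,\bQ)\to H^2(S_0,\bQ)=H^2(S,\bQ)$ is spanned by its $t-p$ exceptional divisors. Therefore
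\[
t-p'\le h^2(T)\le h^2(S)+t-p.\qedhere
\]
\end{proof}

\section{Direct counting}\label{sec:counting}

In this section \eqref{eq:seq} is an infinite sequence of klt flips of any dimension. We write $a_n(v)=a(v,X^n,D^n)$, which is nondecreasing in $n$ by (A).

\begin{theorem}\label{thm:count}
For every $\alpha<1$, the set $\{v : a_n(v)<\alpha\}$ is independent of $n$ for $n\gg0$.
\end{theorem}

\begin{proof}
Let $w(x)$ be the number of positive integers $j$ with $j(1-\alpha)<x$. The function $w$ is nondecreasing, vanishes for $x\le0$, and satisfies $w(x+y)\ge w(x)+w(y)$ for $x,y\ge0$. Put
\[
w_n(v)=w\bigl(1-a_n(v)\bigr).
\]
This nonnegative integer is nonincreasing in $n$, and it is positive exactly when $a_n(v)<\alpha$. So it suffices to bound the total loss of weight
\[
N_n=\sum_v\bigl(w_0(v)-w_n(v)\bigr)
\]
independently of $n$. We may first discard finitely many flips.

We can thus assume that the valuations $S_1,\dots,S_r$ with $a_n<0$ are the same for all $n$. Put $b_i^n=-a_n(S_i)\in(0,1)$. The nonnegative integers
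\[
c_{ik}=w\bigl(1-k(1-b_i^n)\bigr),\qquad 1\le i\le r,\quad k\ge1,
\]
are nonincreasing in $n$, and only finitely many are nonzero for $n=0$. So we can also assume that they do not depend on $n$.

Now fix a resolution $(Y,B)$ of $(X^0,D^0)$ as in (B). For each $n$ take any terminalization $(Y^n,B^n)$ of $(X^n,D^n)$. The $S_i$ are divisors on all these models. We have $B^n=\sum b_i^nS_i$, and the positive part of $B$ is $\sum b_i^0S_i$.

Let $V$ be $Y$ or $Y^n$. A \emph{triple} $(i,k,P)$ on $V$ consists of indices with $c_{ik}>0$ and a prime divisor $P$ on the normalization of $S_i\subset V$. Its \emph{echo} is $e_k(S_i,C)$, where $C\subset V$ is the image of $P$. For this to make sense when $k\ge2$, the divisor $S_i$ must be smooth at the generic point of $C$. On $Y$ that is clear. On $Y^n$, put $m_j=\mult_CS_j$. Then
\begin{equation}\label{eq:mult}
\sum_j m_jb_j^n=1-a_n(\ord_C)<1,
\end{equation}
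while $c_{ik}>0$ and $k\ge2$ force $b_i^n>1/2$. So $m_i=1$, as required.

Let $\Phi_V(v)$ be the sum of the $c_{ik}$ over the finitely many triples on $V$ with echo $v$. We make three observations.

\smallskip
\emph{Step 1: $w_0(v)\le\Phi_Y(v)$ if $v$ is exceptional over $Y$.}
If $w_0(v)>0$, then $a_0(v)<1$. Lemma~\ref{lem:echo} gives $v=e_k(S_i,C)$ with $a_0(v)\ge k(1-b_i^0)$. Hence $w_0(v)\le c_{ik}\le\Phi_Y(v)$.

\smallskip
\emph{Step 2: $\Phi_{Y^n}(v)\le w_n(v)$ for all $v$} (compare \cite[2.6]{AHK}).
We may assume that $v$ is the echo of some triple on $Y^n$. Let $C$ be its center.

If $v=\ord_C$, only triples with $k=1$ contribute. The normalization of $S_j$ has at most $m_j$ prime divisors over $C$. By superadditivity and \eqref{eq:mult},
\[
\Phi_{Y^n}(v)\le\sum_j m_j\,w(b_j^n)\le w\Bigl(\sum_j m_jb_j^n\Bigr)=w_n(v).
\]
Otherwise only triples with $k\ge2$, and hence $b_i^n>1/2$, contribute. By \eqref{eq:mult} there is only one choice of $i$ and $P$, and then $v$ determines $k$. Since $B^n\ge b_i^nS_i$, we have $a_n(v)\le k(1-b_i^n)$. Thus $\Phi_{Y^n}(v)=c_{ik}\le w_n(v)$.

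\smallskip
\emph{Step 3: $\Phi_Y-\Phi_{Y^n}$ has finite support, and the sum of its values is at most $\sum_{i,k}c_{ik}h^2(S_i)$, where $S_i$ is taken on $Y$.}
The models $Y$ and $Y^n$ share an open set $O$ containing the generic points of all the $S_i$. Triples whose divisor $P$ meets $O$ contribute equally to $\Phi_Y$ and $\Phi_{Y^n}$. For each $i$ there remain finitely many divisors $P$, say $p_i$ for $Y$ and $p_i'$ for $Y^n$. The sum in question is therefore $\sum c_{ik}(p_i-p_i')$. The two models are linked by proper birational morphisms, so Lemma~\ref{lem:betti} applies to $S_i\subset Y$ and the normalization of $S_i\subset Y^n$. It gives $p_i-p_i'\le h^2(S_i)$.

\smallskip
Let $F_1,\dots,F_s$ be the exceptional divisors of $Y\to X^0$. For every $v$ other than these,
\[
0\le w_0(v)-w_n(v)\le\Phi_Y(v)-\Phi_{Y^n}(v).
\]
Indeed, this follows from Steps 1 and 2 if $v$ is exceptional over $Y$, and both differences vanish if $v$ is a divisor on $X^0$. For $v=F_l$, Step 2 gives the same inequality with $w_0(F_l)$ added on the right. Summing over $v$ and using Step 3, we obtain
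\[
N_n\le\sum_l w_0(F_l)+\sum_{i,k}c_{ik}\,h^2(S_i).
\]
The right-hand side does not depend on $n$.
\end{proof}

\begin{theorem}\label{thm:codim2}
Only finitely many flips in \eqref{eq:seq} have a flipped locus with a codimension-2 component contained in the support of the boundary.
\end{theorem}

\begin{proof}
Write $D^n=\sum d_jD_j^n$ with $d_j>0$. Since $a_0$ takes finitely many negative values, there is $\delta>0$ such that $1+a_n(v)\ge1+a_0(v)\ge\delta$ for all $n$ and $v$.

Let $C\subset\Supp D^n$ be a codimension-2 component of the flipped locus of $X^{n-1}\dra X^n$. Take a chart $\pi\colon U\to X^n$ as in (D) at a general point of $C$, and a component $C'$ of $\pi^{-1}(C)$ dominating $C$. As $\pi$ is \'etale in codimension~1, we have $K_U+\pi^*D^n=\pi^*(K_{X^n}+D^n)$.

The restriction of $\ord_{C'}$ to $\bC(X)$ is $mv$, where $m$ is a positive integer and $v$ is a valuation with center $C$ on $X^n$. The ramification formula \cite[proof of 5.20]{KM} gives
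\[
m\bigl(1+a_n(v)\bigr)=1+a(\ord_{C'},U,\pi^*D^n)=2-\sum_j m_jd_j,
\]
where $m_j=\mult_{C'}\pi^*D_j^n$. The $m_j$ are nonnegative integers, and they are not all zero because $C\subset\Supp D^n$. It follows that
\[
a_n(v)<1,\qquad m\le2/\delta,\qquad m_j\le2/d_j .
\]
So $\alpha=a_n(v)$ lies in a finite subset of $(-1,1)$ that depends only on $(X,D)$.

By (A), $a_{n-1}(v)<\alpha$. Thus $v$ leaves the set of valuations of discrepancy $<\alpha$ at this flip. By Theorem~\ref{thm:count}, for each of the finitely many possible $\alpha$ this happens at only finitely many flips.
\end{proof}

\begin{remark}
Replacing $j(1-\alpha)<x$ by $j(1-\alpha)\le x$ in the definition of $w$ shows in the same way that the sets $\{v:a_n(v)\le\alpha\}$ stabilize. The last proof then applies to flipping loci as well, and we recover all of \cite[Thm.~2.15]{AHK}. We will not need this.
\end{remark}

\section{Termination}\label{sec:termination}

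The first lemma is the homological argument of \cite[5-1-15, 5-1-17]{KMM}. We include it in a form that does not require $X$ to be complete.

\begin{lemma}\label{lem:curves}
There is no infinite sequence of 4-dimensional klt flips whose flipped loci all have dimension~1.
\end{lemma}

\begin{proof}
For a variety $V$, let $\mathcal H(V)\subset H_4(V,\bR)$ be the span of the classes of complete surfaces in $V$. It is finite-dimensional. We show that $\dim\mathcal H(X^+)<\dim\mathcal H(X)$ for a flip $X\to W\leftarrow X^+$ whose flipped locus $F^+$ has dimension~1.

The image of $F^+$ in $W$ is a finite set, which is also the image of the flipping locus $F$. In particular $F$ is projective. On the normalized graph of the flip, the pullbacks of $K_X+D$ and $K_{X^+}+D^+$ differ by a divisor lying over this finite set. That divisor is nonzero by (A). Its components have dimension 3 and map finitely to $F\times F^+$. Hence $F$ contains a projective surface $\Sigma$.

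The map $\psi_*\colon\mathcal H(X)\to\mathcal H(W)$ is onto, as one sees by taking strict transforms. It kills $[\Sigma]$, which is nonzero because $(K_X+D)^2\cdot\Sigma>0$. On the other side, $\psi^+$ only collapses compact curves to points, so $\psi^+_*$ is injective on $H_4$. Therefore
\[
\dim\mathcal H(X^+)\le\dim\mathcal H(W)<\dim\mathcal H(X).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:boundary}
A sequence of 4-dimensional klt flips is finite if every flipped locus lies in the support of the boundary.
\end{lemma}

\begin{proof}
In an infinite sequence, all but finitely many flipped loci would have dimension 1 by Theorem~\ref{thm:codim2}. This contradicts Lemma~\ref{lem:curves}.
\end{proof}

\begin{theorem}\label{thm:main}
Let $(X,D)$ be a 4-dimensional klt pair over $Z$, where $D$ is an $\bR$-divisor. Suppose that there is an effective $\bR$-divisor $E$ such that $K_X+D+E$ is $\bR$-Cartier and numerically trivial over $Z$. Then every sequence of flips over $Z$ starting with $(X,D)$ is finite.
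\end{theorem}

\begin{proof}
Let $E^n$ be the birational transform of $E$ on $X^n$, and put $L^n=K_{X^n}+D^n+E^n$. Suppose that $L^n$ is $\bR$-Cartier and numerically trivial over $Z$. By (E) it is the pullback of a divisor on the base $W$ of the next flip, and that divisor is again numerically trivial over $Z$. Both contractions are small, so $L^{n+1}$ is the pullback of the same divisor. By induction, every $L^n$ is $\bR$-Cartier and numerically trivial over $Z$.

Choose $0<\epsilon<1$ such that $(X,D+\epsilon E)$ is klt. Since
\[
K_{X^n}+D^n+\epsilon E^n=(1-\epsilon)(K_{X^n}+D^n)+\epsilon L^n,
\]
the given flips are also flips for this pair. If $\Gamma\subset X^{n+1}$ is a curve contracted by $\psi^+$, then
\[
E^{n+1}\cdot\Gamma=-(K_{X^{n+1}}+D^{n+1})\cdot\Gamma<0,
\]
so $\Gamma\subset\Supp E^{n+1}$. Thus Lemma~\ref{lem:boundary} applies to $(X,D+\epsilon E)$.
\end{proof}

\section{A further application}\label{sec:applications}

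Lemma~\ref{lem:boundary} also gives the second termination theorem of \cite[Thm.~3.4]{AHK}. A \defn{step} of the minimal model program is a diagram as in the definition of a flip, except that $\psi$ may contract divisors and $\psi^+$ may be an isomorphism. Steps preserve the klt property \cite[3.38]{KM}. A sequence of steps is \defn{directed} by an ample divisor $A$ if for each $n$ there is $t_n>0$ such that $K_{X^n}+D^n+t_nA^n$ is nef over $Z$ and zero on the curves contracted by $\psi$. Here $A^n$ is the birational transform of $A$.

\begin{theorem}\label{thm:directed}
Let $(X,D=\sum d_jD_j)$ be a 4-dimensional klt pair, projective over $Z$, with all $d_j>0$. Suppose that some real combination $M=c_0K_X+\sum c_jD_j$ is numerically equivalent over $Z$ to a divisor that is big over $Z$. Then every minimal model program for $(X,D)$ over $Z$ directed by an ample divisor $A$ terminates.
\end{theorem}

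\begin{proof}
We may take $A$ effective and write $M\equiv_Z\delta A+G$ with $\delta>0$ and $G\ge0$. The divisor $N=M-c_0(K_X+D)$ is supported on $D$. For small $\epsilon>0$, put
\[
\Delta=D+\epsilon(\delta A+G-N).
\]
Then $\Delta\ge\epsilon\delta A$, the pair $(X,\Delta)$ is klt, and $K_X+\Delta\equiv_Z(1+\epsilon c_0)(K_X+D)$. By (E) this relation persists along the program, which is therefore also a program for $(X,\Delta)$.

Lemma~\ref{lem:betti}, applied to a fixed resolution of $X$ and to $X^n$ with $p'=0$, bounds the number of contracted divisors. So all but finitely many steps are flips. By (E), $K_{X^n}+D^n+t_nA^n$ is pulled back from the base of the step, and hence $A^{n+1}$ is negative on the curves contracted by $\psi^+$. The flipped loci thus lie in $\Supp A^{n+1}\subset\Supp\Delta^{n+1}$, and Lemma~\ref{lem:boundary} applies.
\end{proof}

Running such a program gives a model on which $K+D$ is nef over $Z$, or a Mori fibration, as asserted in \cite{AHK}.

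\begin{remark}
Unlike Theorem~\ref{thm:main}, Theorem~\ref{thm:directed} is today a consequence of \cite{BCHM}, which we quoted for (C). There is no circularity: in dimension 4, fact (C) was already known from the construction of \cite[Thm.~5]{Kaw92} together with \cite{Sho03,Fuj}.
\end{remark}

\begin{thebibliography}{BCHM}

\bibitem[AHK]{AHK}
V.~Alexeev, C.~Hacon and Y.~Kawamata, \emph{Termination of (many) 4-dimensional log flips}, Invent. Math. \textbf{168} (2007), 433--448; arXiv:math/0605137.

\bibitem[Art]{Art}
M.~Artin, \emph{Algebraic approximation of structures over complete local rings}, Publ. Math. IH\'ES \textbf{36} (1969), 23--58.

\bibitem[BCHM]{BCHM}
C.~Birkar, P.~Cascini, C.~Hacon and J.~McKernan, \emph{Existence of minimal models for varieties of log general type}, J. Amer. Math. Soc. \textbf{23} (2010), 405--468.

\bibitem[Fuj]{Fuj}
O.~Fujino, \emph{Termination of 4-fold canonical flips}, Publ. RIMS \textbf{40} (2004), 231--237; Addendum, \textbf{41} (2005), 251--257.

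\bibitem[GKKP]{GKKP}
D.~Greb, S.~Kebekus, S.~Kov\'acs and T.~Peternell, \emph{Differential forms on log canonical spaces}, Publ. Math. IH\'ES \textbf{114} (2011), 87--169.

\bibitem[HLZ]{HLZ}
J.~Han, J.~Liu and Z.~Zhuang, \emph{Effective termination of general type MMPs in dimension at most five}, arXiv:2509.01501.

\bibitem[Has]{Has}
K.~Hashizume, \emph{Full termination of MMP for klt pairs with big boundaries}, arXiv:2609.33679.

\bibitem[Kaw92]{Kaw92}
Y.~Kawamata, \emph{Termination of log flips for algebraic 3-folds}, Internat. J. Math. \textbf{3} (1992), 653--659.

\bibitem[Kaw03]{Kaw03}
Y.~Kawamata, \emph{Termination of log flips in dimension 4}, unpublished manuscript, arXiv:math/0302168.

\bibitem[KMM]{KMM}
Y.~Kawamata, K.~Matsuda and K.~Matsuki, \emph{Introduction to the minimal model problem}, Algebraic Geometry (Sendai, 1985), Adv. Stud. Pure Math. \textbf{10} (1987), 283--360.

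\bibitem[KM]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Tracts in Math. \textbf{134}, Cambridge University Press, 1998.

\bibitem[Mor]{Mor}
J.~Moraga, \emph{Termination of pseudo-effective 4-fold flips}, arXiv:1802.10202.

\bibitem[OAI1]{OAI1}
OpenAI, \emph{Termination for projective log canonical fourfolds with rational boundary}, preprint, September 2026, \texttt{github.com/openai/math}.

\bibitem[OAI2]{OAI2}
OpenAI, \emph{Termination of generalized log canonical flips on compact K\"ahler fourfolds}, preprint, October 2026, \texttt{github.com/openai/math}.

\bibitem[Sho85]{Sho85}
V.~V.~Shokurov, \emph{A nonvanishing theorem}, Izv. Akad. Nauk SSSR Ser. Mat. \textbf{49} (1985), 635--651.

\bibitem[Sho03]{Sho03}
V.~V.~Shokurov, \emph{Prelimiting flips}, Proc. Steklov Inst. Math. \textbf{240} (2003), 75--213.

\bibitem[Sho04]{Sho04}
V.~V.~Shokurov, \emph{Letters of a bi-rationalist V: Mld's and termination of log flips}, Proc. Steklov Inst. Math. \textbf{246} (2004), 315--336.

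\end{thebibliography}

\end{document}
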